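# Mutual Interference Sets the Limits of Inference on Realized Treatment Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we determine how precisely an experiment can estimate the average effect of a unit's own treatment, with all other treatments held at their realized values. Interference may take any form on a given network. For every network, we obtain the minimax risk over all non-adaptive designs and all estimators to within a factor $4\pi$. The risk depends only on the cliques of units that all affect one another. In particular, consistent estimation is possible if and only if the largest such clique contains a vanishing fraction of the sample. We also characterize the shortest valid confidence intervals and show that Chebyshev's inequality can be sharp for them. Applications to dense networks and to impulse responses with unrestricted carryover illustrate the results.

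## 1 Introduction

In this paper, we find the optimal rate of estimation for realized treatment effects under arbitrary neighbourhood interference. The realized effect compares a unit's outcomes with and without treatment, leaving all other treatments as they were assigned. It goes back to Halloran and Struchiner (1995), and Sävje et al. (2021) call its sample average the assignment-conditional average treatment effect. Its dynamic counterpart is the path-conditional effect used in time series experiments (Bojinov and Shephard, 2019).

Kandiros et al. (2024) ask for the optimal rate of estimation given a causal effect and a network. Progress has concerned effects defined at fixed exposures, such as the effect of treatment when all neighbours are untreated. For that effect on $d$-regular graphs, Kandiros et al. (2026) place the minimax risk between $\sqrt{d+1}/n$ and $(d+1)/n$, up to constants. They show that the upper bound is typically right up to a logarithm; see also Karwa and Airoldi (2026). Such effects are therefore typically hard to learn on dense networks.

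Results for effects evaluated at the experimental assignment have been sufficient conditions. Sävje et al. (2021) obtain mean squared error of order $d_{\mathrm{avg}}/n$ for the expected effect, where $d_{\mathrm{avg}}$ is the average number of units with which a unit shares a source of interference. For the realized effect, the usual pairwise covariance calculation gives a bound of order (average mutual degree $+1$)$/n$. Neither bound vanishes on a dense undirected network. Li and Wager (2022) and Park and Wager (2026) obtain root-$n$ rates on dense networks by placing structure on the network and on the outcome functions.

We show that no such structure is needed for the realized effect, and we give a matching lower bound for every network. The minimax risk is of order $V/n^2$, where $V$ is the value of a convex program over the cliques of mutual interference. Independent fair coins and the Horvitz–Thompson estimator attain this order without any knowledge of the network. The rate is root-$n$ on every triangle-free network, whatever its degree. On a random graph in which half of all pairs interfere, the risk is of order $(\log n)/n$.

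The same analysis gives finite-sample confidence intervals and tests. Conditional randomization tests (Athey et al., 2018; Puelz et al., 2022) use only outcomes that can be imputed under the null. To test for no direct effect under arbitrary neighbourhood interference, the focal units whose treatments are re-drawn must then be non-adjacent. On the random graph above, that leaves $O(\log n)$ units. Our test uses all units and has the optimal separation rate at any fixed level.

The proofs are elementary and borrow several known devices. The estimation error is the score in a hat guessing game, and our least favourable outcomes build on the parity strategies for such games (Riis, 2007; Butler et al., 2008). We also use Gaussian rounding as in Nesterov (1998), the colouring argument of Janson (2004), and a graph due to Peeters (1996).

Section 2 sets out the model and the main results. Section 3 examines the dependence on the confidence level, Section 4 gives two applications, and Section 5 concludes. Assumptions and proofs are in Appendices A and B.

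On notation: $[n]=\{1,\dots,n\}$, and $z\circ\varepsilon$ is the coordinatewise product. For a set $C$ we write $x(C)=\sum_{i\in C}x_i$. The relation $a\asymp b$ means that $a/b$ lies between two positive universal constants.

## 2 Realized Effects under Arbitrary Interference

Consider an experiment with treatments $z\in\{-1,1\}^m$ and $n$ outcomes. Outcome $i$ is an unknown function $y_i(z)\in[-1/2,1/2]$ of the treatments in a set $N_i\subseteq[m]$. One of these treatments, $a_i\in N_i$, is of interest. Its effect and the average effect are

$$
\tau_i(z)=y_i(z^{a_i\to1})-y_i(z^{a_i\to-1}),\qquad \tau(z)=\frac1n\sum_{i=1}^n\tau_i(z),
$$

where $z^{a\to b}$ is $z$ with coordinate $a$ set to $b$. The experimenter draws $Z$, observes $Y_i=y_i(Z)$, and wants to learn $\tau(Z)$.

**Example 1 (Direct effects).** Let $m=n$ and $a_i=i$, and let $N_i$ consist of $i$ and its neighbours in a directed or undirected network. Then $\tau(Z)$ is the assignment-conditional average treatment effect.

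**Example 2 (Impulse responses).** A single series is treated in periods $1,\dots,T$, and each observation may depend on the entire past. For a horizon $h$, let $n=T-h$ and let outcome $s$ be the observation in period $s+h$. Take $a_s=s$ and $N_s=\{1,\dots,s+h\}$. Then $\tau(Z)$ is the average response at horizon $h$ along the realized path.

Call a nonempty set $C\subseteq[n]$ a *clique* if $a_j\in N_i$ for all $i,j\in C$. In Example 1 this is a set of units that all affect one another, so one-way links play no role. Let $\omega$ be the size of the largest clique, and define

$$
V=\min\Big\{\sum_{i=1}^n\frac1{x_i}\ :\ x_i>0,\quad x(C)\le1\ \text{ for every clique }C\Big\}. \tag{2.1}
$$

If $\omega_i$ is the size of the largest clique containing $i$, and $c$ cliques suffice to cover $[n]$, then

$$
\max\{n,\ \omega^2,\ n^2/c\}\ \le\ V\ \le\ \sum_{i=1}^n\omega_i\ \le\ n\omega. \tag{2.2}
$$

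The upper bound follows by taking $x_i=1/\omega_i$. The lower bounds follow from $x_i\le1$ and from $\sum_{i\in A}1/x_i\ge|A|^2/x(A)$, applied to a largest clique and to $A=[n]$.

### 2.1 Estimation

Let the treatments be independent fair coins, and consider the Horvitz–Thompson estimator

$$
\hat\tau=\frac2n\sum_{i=1}^n Z_{a_i}Y_i .
$$

It projects each outcome on its treatment of interest and estimates no other feature of $y_i$.

Write $y_i(z)=b_i(z)+z_{a_i}\tau_i(z)/2$, where $b_i$ is the average of $y_i$ over the two values of $z_{a_i}$. With $g_i(z)=2z_{a_i}b_i(z)$,

$$
\hat\tau-\tau(Z)=\frac{F_g(Z)}n,\qquad F_g=\sum_{i=1}^n g_i . \tag{2.3}
$$

Call $g=(g_1,\dots,g_n)$ a *strategy* if each $g_i$ takes values in $[-1,1]$, depends only on the coordinates in $N_i$, and changes sign when $z_{a_i}$ does. The $g$ in (2.3) is a strategy. In the language of guessing games, player $i$ sees the coins in $N_i\setminus\{a_i\}$ and bets on coin $a_i$, and $F_g$ is the total gain.

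The minimax risk is

$$
R^*=\inf_{\text{design},\ \tilde\tau}\ \sup_y\ \mathbb E\big(\tilde\tau-\tau(Z)\big)^2 .
$$

We require bounded outcomes and the neighbourhood restriction (Assumption A.1). We also require that the assignment is drawn without seeing outcomes (Assumption A.2). Competing designs and estimators may use the network in any way.

**Theorem 1.** *Under Assumptions A.1 and A.2,*

$$
\frac{V}{4\pi n^2}\ \le\ R^*\ \le\ \frac{V}{n^2}.
$$

*The upper bound is attained by $\hat\tau$ under independent fair coins. Along any sequence of experiments, $R^*\to0$ if and only if $\omega/n\to0$.*

Any two mutually interfering outcomes can have perfectly correlated errors, which is why pairwise calculations give bounds in terms of degrees. These correlations cannot all be large at once. Each Fourier component of the error can be shared only within a clique, and each outcome has a bounded amount of variance to divide among the components.

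The lower bound uses outcomes whose effects $\tau_i$ do not depend on $z$. It therefore also holds for the expected effect and for the effect at any fixed exposure.

The upper bound is specific to the realized effect. On a star with centre $1$, for example, $V\le2n$. Let $y_1=0$ and let $\varepsilon$ be a random sign. Under fair coins, the leaf outcomes $y_i=\varepsilon z_1z_i/2$ and $y_i=\varepsilon z_i/2$ generate the same distribution of data. Their expected effects are $0$ and $\varepsilon(n-1)/n$, so the expected effect cannot be estimated consistently from this experiment.

### 2.2 Inference

For $Z$ uniform on $\{-1,1\}^m$ and $\alpha\in(0,1)$, define

$$
Q(\alpha)=\max\big\{t\ge0:\ \mathbb P(|F_g(Z)|\ge t)\ge\alpha\ \text{ for some strategy }g\big\}.
$$

The maximum exists because the set of such pairs $(g,t)$ is compact.

Call a set of outcomes *acyclic* if it can be ordered so that $a_j\notin N_i$ whenever $i$ precedes $j$. Let $\chi$ be the least number of acyclic sets that partition $[n]$. For an undirected network, $\chi$ is the chromatic number.

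**Theorem 2.** *Let Assumptions A.1 and A.2 hold, and let $0<\alpha\le1/8$.*

*(a) Under independent fair coins, the interval $\hat\tau\pm Q(\alpha)/n$ covers $\tau(Z)$ with probability at least $1-\alpha$, for every $y$.*

*(b) Take any design and any interval that covers $\tau(Z)$ with probability at least $1-\alpha$ for every $y$. For some $y$, its length is at least $Q(4\alpha)/(2n)$ with probability at least $1/2$.*

*(c) Take any design and any level-$\alpha$ test of the hypothesis that all $\tau_i$ vanish identically. Its power is at most $1/4$ against some $y$ whose effects do not depend on $z$ and satisfy $|\tau|\ge Q(4\alpha)/(2n)$.*

*(d) We have*

$$
\frac{\sqrt V}{40}\ \le\ Q(4\alpha)\ \le\ Q(\alpha)\ \le\ \min\Big\{\sqrt{V/\alpha},\ \sqrt{2n\chi\log(2/\alpha)}\Big\}.
$$

At any fixed level, the shortest valid interval thus has length of order $\sqrt V/n$. A feasible choice is

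$$
\hat\tau\pm\sqrt{\bar\omega/(n\alpha)},
$$

where $\bar\omega$ is any upper bound on $\omega$. Nothing else about the network is required.

Rejecting when the interval in (a) excludes zero gives a level-$\alpha$ test. Its power is at least $1-\alpha$ whenever $|\tau(z)|>2Q(\alpha)/n$ for all $z$. By (c) and (d), this separation is of optimal order.

## 3 Dependence on the Confidence Level

The factor $\alpha^{-1/2}$ in Theorem 2(d) comes from Chebyshev's inequality. One might hope to replace it by a normal quantile, perhaps after changing the design or the estimator. This is impossible in general.

**Theorem 3.** *Let $r\ge1$ be an integer and $\alpha=2^{-r-2}$. In the setting of Example 1, there is a directed network with $V/n^2\le16\alpha$ and an undirected network with $V/n^2\le32r\alpha$ such that the following holds on each. Under any design, every interval with coverage at least $1-\alpha$ has, for some $y$, length at least $1/2$ with probability at least $1/2$.*

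On the directed network, the unavoidable length is at least one eighth of $\sqrt{V/\alpha}/n$. On the undirected network, Chebyshev's bound is sharp up to a factor of order $\sqrt{\log(1/\alpha)}$.

Up to a factor of two in $\alpha$, the equality $Q(\alpha)=n$ says that all players can guess correctly with probability $\alpha$. The largest such probability determines the binary guessing number of the network (Riis, 2007), which is closely tied to index coding (Bar-Yossef et al., 2011). We do not obtain a formula for $Q(\alpha)$ at very small $\alpha$ on general networks. Theorem 2 shows that one would amount to computing these quantities.

## 4 Applications

### 4.1 Direct Effects on Dense Networks

**Corollary 1.** *Consider Example 1.*

*(a) If $\omega$ is bounded, then $R^*$ is of order $1/n$.*

*(b) Let each pair of units be linked independently with probability $p$. If $p=n^{-\gamma}$ for fixed $\gamma>0$, then $R^*$ is of order $1/n$ with probability tending to one. If $p\in(0,1)$ is fixed, then with probability tending to one,*

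$$
V=(2+o(1))\,\frac{n\log n}{\log(1/p)} .
$$

*(c) If the units form disjoint groups of sizes $n_1,\dots,n_K$, with unrestricted interference within groups and none between them, then $V=\sum_k n_k^2$.*

Part (a) covers a two-sided market in which every buyer affects every seller and conversely, with no links within a side. There $\omega=2$, although degrees can be proportional to $n$. By contrast, (c) shows that two fully interacting groups of size $n/2$, which give about the same degree, rule out consistency.

In (b), every pair of units shares a neighbour with high probability once $\gamma<1/2$. Then $d_{\mathrm{avg}}=n$, and the bound of Sävje et al. (2021) is uninformative.

### 4.2 Impulse Responses with Unrestricted Carryover

In Example 2, $\hat\tau$ is a local projection (Jordà, 2005) of the outcome at horizon $h$ on the randomized treatment. Bojinov and Shephard (2019) study estimators of this kind at fixed horizons. We obtain the optimal rate jointly in the horizon and the confidence level.

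**Corollary 2.** *In Example 2, let $\ell=\min\{h+1,n\}$. Then $R^*\asymp\ell/n$, and for all $0<\alpha\le1/2$,*

$$
\frac{Q(\alpha)}n\asymp\min\Big\{1,\ \sqrt{\frac{\ell\log(1/\alpha)}{n}}\Big\}.
$$

The response can therefore be estimated consistently if and only if $h=o(T)$. The length of the memory is irrelevant, because dependence on the distant past runs in one direction only. The interval $\hat\tau\pm\sqrt{2\ell\log(2/\alpha)/n}$ is valid in finite samples. No non-adaptive switchback design shortens it by more than a constant factor, apart from truncation to the parameter range.

## 5 Conclusion

In this paper, we characterized the minimax risk for realized effects under arbitrary neighbourhood interference, up to a universal constant and for every network. Cliques of mutual interference determine both this risk and the length of confidence intervals at fixed levels. Independent fair coins are optimal up to constants. Our lower bounds do not cover designs that adapt to observed outcomes, and we leave the exact minimax constant open.

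## References

Athey, S., D. Eckles, and G. W. Imbens (2018). Exact p-values for network interference. *Journal of the American Statistical Association* 113, 230–240.

Bar-Yossef, Z., Y. Birk, T. S. Jayram, and T. Kol (2011). Index coding with side information. *IEEE Transactions on Information Theory* 57, 1479–1494.

Bojinov, I. and N. Shephard (2019). Time series experiments and causal estimands: exact randomization tests and trading. *Journal of the American Statistical Association* 114, 1665–1682.

Bollobás, B. (1988). The chromatic number of random graphs. *Combinatorica* 8, 49–55.

Butler, S., M. T. Hajiaghayi, R. D. Kleinberg, and T. Leighton (2008). Hat guessing games. *SIAM Journal on Discrete Mathematics* 22, 592–605.

Chlamtáč, E. and I. Haviv (2014). Linear index coding via semidefinite programming. *Combinatorics, Probability and Computing* 23, 223–247.

Halloran, M. E. and C. J. Struchiner (1995). Causal inference in infectious diseases. *Epidemiology* 6, 142–151.

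Janson, S. (2004). Large deviations for sums of partly dependent random variables. *Random Structures & Algorithms* 24, 234–248.

Jordà, Ò. (2005). Estimation and inference of impulse responses by local projections. *American Economic Review* 95, 161–182.

Kandiros, V., C. Harshaw, and F. Sävje (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Kandiros, V., C. Pipis, C. Daskalakis, and C. Harshaw (2024). The conflict graph design: estimating causal effects under arbitrary neighborhood interference. arXiv:2411.10908.

Karwa, V. and E. M. Airoldi (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

Li, S. and S. Wager (2022). Random graph asymptotics for treatment effect estimation under network interference. *Annals of Statistics* 50, 2334–2358.

Nesterov, Y. (1998). Semidefinite relaxation and nonconvex quadratic optimization. *Optimization Methods and Software* 9, 141–160.

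Park, B. and S. Wager (2026). Treatment effect estimation under convergent network interference. arXiv:2603.25032.

Peeters, R. (1996). Orthogonal representations over finite fields and the chromatic number of graphs. *Combinatorica* 16, 417–431.

Puelz, D., G. Basse, A. Feller, and P. Toulis (2022). A graph-theoretic approach to randomization tests of causal effects under general interference. *Journal of the Royal Statistical Society B* 84, 174–204.

Riis, S. (2007). Information flows, graphs and their guessing numbers. *Electronic Journal of Combinatorics* 14, R44.

Sävje, F., P. M. Aronow, and M. G. Hudgens (2021). Average treatment effects in the presence of unknown interference. *Annals of Statistics* 49, 673–701.

## Appendix A: Assumptions

**Assumption A.1.** The sets $N_i$ and the indices $a_i\in N_i$ are fixed. The parameter $y=(y_1,\dots,y_n)$ ranges over all collections of functions $y_i:\{-1,1\}^m\to[-1/2,1/2]$ such that $y_i(z)$ depends only on $(z_s)_{s\in N_i}$.

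**Assumption A.2.** A design is a joint distribution for the assignment $Z$ and an auxiliary random variable $U$, and it does not depend on $y$. Estimators, intervals and tests are measurable functions of the data $(Z,U,Y_1,\dots,Y_n)$. The design and the procedure may depend on $(N_i,a_i)_{i\le n}$.

## Appendix B: Proofs

In Lemmas B.1–B.3, $Z$ is uniform on $\{-1,1\}^m$. For $S\subseteq[m]$, let $z^S=\prod_{s\in S}z_s$.

**Lemma B.1.** *Every strategy satisfies $\mathbb EF_g(Z)=0$ and $\mathbb EF_g(Z)^2\le V$.*

**Proof.** Expand $g_i(z)=\sum_S\hat g_i(S)z^S$. The function $g_i$ is odd in $z_{a_i}$ and depends only on $N_i$. Hence $\hat g_i(S)=0$ unless $a_i\in S\subseteq N_i$. In particular, the mean is zero.

Let $C(S)=\{i:a_i\in S\subseteq N_i\}$. If $i,j\in C(S)$, then $a_j\in S\subseteq N_i$. So $C(S)$ is empty or a clique.

For any $x$ feasible in (2.1), Parseval's identity and the Cauchy–Schwarz inequality give

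$$
\mathbb EF_g^2=\sum_S\Big(\sum_{i\in C(S)}\hat g_i(S)\Big)^2
\le\sum_S x(C(S))\sum_{i\in C(S)}\frac{\hat g_i(S)^2}{x_i}
\le\sum_{i=1}^n\frac{\mathbb Eg_i^2}{x_i}\le\sum_{i=1}^n\frac1{x_i}.
$$

Minimize over $x$. ∎

**Lemma B.2.** *Some strategy satisfies $\mathbb EF_g(Z)^2\ge2V/\pi$. Some strategy satisfies $\mathbb P(|F_g(Z)|\ge\sqrt V/40)\ge1/2$.*

**Proof.** The objective in (2.1) diverges as any coordinate tends to zero, and the feasible set is bounded. So a minimizer $x$ exists. The constraints are affine, so there are multipliers $\lambda_C\ge0$ with

$$
x_i^{-2}=\sum_{C\ni i}\lambda_C,\qquad \lambda_C\,(1-x(C))=0 .
$$

It follows that

$$
\sum_C\lambda_C=\sum_C\lambda_Cx(C)=\sum_i x_i\sum_{C\ni i}\lambda_C=V .
$$

For each clique $C$, let $S_C=\{a_j:j\in C\}$ and let $\xi_C$ be an independent standard normal variable. Define

$$
X_i(z)=x_i\sum_{C\ni i}\sqrt{\lambda_C}\,\xi_C\,z^{S_C}.
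$$

If $i\in C$, then $a_i\in S_C\subseteq N_i$. Thus $g_i=\varphi(X_i)$ is a strategy for every realization of $\xi$ and every odd function $\varphi:\mathbb R\to[-1,1]$.

For each fixed $z$, the vector $(X_i(z))_i$ is centred Gaussian with covariance

$$
K_{ij}=x_ix_j\sum_{C\supseteq\{i,j\}}\lambda_C .
$$

This covariance does not depend on $z$. It satisfies $K_{ii}=1$, $0\le K_{ij}\le1$ and

$$
\sum_{i,j}K_{ij}=\sum_C\lambda_C\,x(C)^2=V .
$$

For the first claim, take $\varphi=\operatorname{sign}$. Averaging over $\xi$ and $Z$,

$$
\mathbb EF_g^2=\frac2\pi\sum_{i,j}\arcsin K_{ij}\ge\frac{2V}\pi .
$$

Some realization of $\xi$ does at least as well.

For the second claim, take $\varphi(u)=\max\{-1,\min\{1,u/8\}\}$, and let $\rho(u)=8\varphi(u)-u$. Then $|\rho(u)|=(|u|-8)_+\le u^2/32$, so $\mathbb E\rho(X_i)^2\le3/1024$.

The function $\rho$ is odd, so its orthonormal Hermite coefficients $\rho_k$ satisfy $\rho_0=0$. Since $0\le K_{ij}\le1$,

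$$
\mathbb E\rho(X_i)\rho(X_j)=\sum_{k\ge1}\rho_k^2K_{ij}^k\le\frac{3}{1024}K_{ij}.
$$

Hence $8F_g=L+R$, where $L=\sum_iX_i\sim N(0,V)$ and $\mathbb ER^2\le3V/1024$. Now

$$
\mathbb P(|L|<0.4\sqrt V)\le\frac{0.8}{\sqrt{2\pi}}<0.32,\qquad
\mathbb P(|R|\ge0.2\sqrt V)\le\frac{3}{1024\cdot0.04}<0.08 .
$$

So $8|F_g|\ge0.2\sqrt V$ with probability above $0.6$ over $(\xi,Z)$. Fix a realization of $\xi$ for which this probability is at least $1/2$. ∎

**Lemma B.3.** *Every strategy satisfies $\mathbb P(|F_g(Z)|\ge t)\le2\exp\{-t^2/(2n\chi)\}$ for all $t>0$.*

**Proof.** Let $A$ be acyclic, and let $j$ be its last element. Condition on all coordinates of $Z$ except $a_j$. This fixes $g_i$ for every other $i\in A$, while $g_j$ is symmetric and bounded by one. Removing the elements of $A$ one at a time gives, for all real $\theta$,

$$
\mathbb E\exp\Big(\theta\sum_{i\in A}g_i\Big)\le(\cosh\theta)^{|A|}\le e^{\theta^2|A|/2}.
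$$

Apply Hölder's inequality, with equal exponents $\chi$, to a partition into $\chi$ acyclic sets. This yields $\mathbb Ee^{\theta F_g}\le e^{\theta^2n\chi/2}$. Chernoff's bound completes the proof. ∎

**Lemma B.4.** *Fix a strategy $g$ and any design. Let $\varepsilon,\varepsilon'$ be independent and uniform on $\{-1,1\}^m$, and independent of $(Z,U)$. Define*

$$
y_i^{(1)}(z)=\frac{z_{a_i}}4\big\{g_i(\varepsilon)+g_i(z\circ\varepsilon')\big\},\qquad
y_i^{(0)}(z)=\frac{z_{a_i}}4\big\{g_i(z\circ\varepsilon)+g_i(z\circ\varepsilon')\big\}.
$$

*(i) Both collections satisfy Assumption A.1. Under $y^{(0)}$ all effects vanish. Under $y^{(1)}$ we have $\tau_i\equiv g_i(\varepsilon)/2$, and hence $\tau\equiv F_g(\varepsilon)/(2n)$.*

*(ii) Let $\varepsilon''=Z\circ\varepsilon'$. Then $\varepsilon$ and $\varepsilon''$ are independent, uniform, and independent of $(Z,U)$. Under $y^{(1)}$ the data are a function of $(Z,U,\varepsilon,\varepsilon'')$ that is symmetric in the last two arguments.*

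*(iii) Averaged over $(\varepsilon,\varepsilon')$, the data have the same distribution under $y^{(0)}$ and $y^{(1)}$.*

**Proof.** The range and neighbourhood restrictions are immediate. The product $z_{a_i}g_i(z\circ\varepsilon')$ does not depend on $z_{a_i}$, because both factors are odd in that coordinate. The same holds with $\varepsilon$ in place of $\varepsilon'$. This proves (i).

Given $(Z,U)$, multiplication by $Z$ is a fixed permutation of the cube. Under $y^{(1)}$ we observe $Y_i=Z_{a_i}\{g_i(\varepsilon)+g_i(\varepsilon'')\}/4$, which proves (ii). Under $y^{(0)}$ the same expression holds with $Z\circ\varepsilon$ in place of $\varepsilon$. This leaves the joint distribution unchanged, which proves (iii). ∎

**Proof of Theorem 1.** The upper bound follows from (2.3) and Lemma B.1.

For the lower bound, take the first strategy of Lemma B.2 and draw $y=y^{(1)}$ as in Lemma B.4. Put $\theta=F_g(\varepsilon)/(2n)$ and $\theta''=F_g(\varepsilon'')/(2n)$. By Lemma B.4(ii), any estimator satisfies $\mathbb E(\tilde\tau-\theta)^2=\mathbb E(\tilde\tau-\theta'')^2$.

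The variables $\theta$ and $\theta''$ are independent, identically distributed and centred. Using $u^2+v^2\ge(u-v)^2/2$,

$$
\mathbb E(\tilde\tau-\theta)^2\ge\frac14\mathbb E(\theta-\theta'')^2=\frac{\mathbb EF_g(\varepsilon)^2}{8n^2}\ge\frac{V}{4\pi n^2}.
$$

The worst-case risk is at least this average risk.

Finally, (2.2) gives $(\omega/n)^2\le V/n^2\le\omega/n$, which proves the last claim. ∎

**Proof of Theorem 2.** For $t>Q(\alpha)$, every strategy has $\mathbb P(|F_g|\ge t)<\alpha$. Letting $t$ decrease to $Q(\alpha)$ and using (2.3) proves (a).

For (b) and (c), let $t=Q(4\alpha)$. Choose a strategy for which the event $E=\{|F_g(\varepsilon)|\ge t\}$ has probability at least $4\alpha$. Let $\mathbb P_0$ denote probability when $y=y^{(0)}$, averaged over $(\varepsilon,\varepsilon')$. Let $\mathbb P_1$ denote probability when $y=y^{(1)}$, conditional on $E$.

Under $\mathbb P_1$, the effects do not depend on $z$, and $|\tau|\ge t/(2n)$. By Lemma B.4(iii), every event $B$ determined by the data satisfies

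$$
\mathbb P_1(B)\le\frac{\mathbb P_0(B)}{4\alpha}. \tag{B.1}
$$

Let $B$ be the event that a level-$\alpha$ test rejects. Then (B.1) bounds the average power by $1/4$. Some $y$ in the support of $\mathbb P_1$ therefore has power at most $1/4$, which proves (c).

For a valid interval $I$, we have $\mathbb P_0(0\notin I)\le\alpha$. By (B.1), $\mathbb P_1(0\notin I)\le1/4$. Validity also gives $\mathbb P_1(\tau\notin I)\le\alpha\le1/8$. So, with $\mathbb P_1$-probability at least $5/8$, the interval contains both $0$ and $\tau$. This proves (b).

In (d), the lower bound follows from Lemma B.2, since $Q$ is nonincreasing and $4\alpha\le1/2$. The upper bounds follow from Lemma B.1 with Chebyshev's inequality, and from Lemma B.3. ∎

**Proof of Theorem 3.** We use the vertex set of the graph of Peeters (1996), also studied by Chlamtáč and Haviv (2014). The units are all pairs $i=(u_i,v_i)\in\mathbb F_2^r\times\mathbb F_2^r$ with $\langle u_i,v_i\rangle=1$. Thus $n=(2^r-1)2^{r-1}\ge2^{2r-2}$.

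In the directed network, let $N_i=\{j:\langle u_i,v_j\rangle=1\}$, which contains $i$. In the undirected network, include $j$ in $N_i$ whenever $\langle u_i,v_j\rangle=1$ or $\langle u_j,v_i\rangle=1$.

On both networks, the following is a strategy:

$$
g_i(z)=\prod_{j:\langle u_i,v_j\rangle=1}z_j=(-1)^{\langle u_i,\sigma(z)\rangle},\qquad \sigma(z)=\sum_{j:z_j=-1}v_j .
$$

The vectors $v_j$ span $\mathbb F_2^r$, so $\sigma(Z)$ is uniform when $Z$ is. With probability $2^{-r}=4\alpha$ we have $\sigma(Z)=0$, and then $F_g(Z)=n$. Hence $Q(4\alpha)=n$, and Theorem 2(b) gives the claim about length.

It remains to bound $\omega$. A nonempty set $B\subseteq\mathbb F_2^r$ spans a space of dimension at least $\log_2|B|$. Therefore

$$
\#\{u:\langle u,v\rangle=1\text{ for all }v\in B\}\le2^r/|B| . \tag{B.2}
$$

*Directed network.* Let $A$ and $B$ be the sets of first and second components of a clique. Then $\langle u,v\rangle=1$ on $A\times B$. By (B.2), the clique has at most $|A||B|\le2^r$ members. So (2.2) gives $V/n^2\le4\cdot2^{-r}=16\alpha$.

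*Undirected network.* Let $C$ be a clique, and put $B_u=\{v:(u,v)\in C\}$. Write $u\to u'$ if $\langle u,v'\rangle=1$ for all $v'\in B_{u'}$.

For distinct $u,u'$, at least one of $u\to u'$ and $u'\to u$ holds. Otherwise there would be $v\in B_u$ and $v'\in B_{u'}$ with $\langle u,v'\rangle=\langle u',v\rangle=0$. Then $(u,v)$ and $(u',v')$ would be non-adjacent members of $C$.

Let $n_\Delta$ be the number of $u$ with $|B_u|\ge\Delta$. Each such vector $u'$ satisfies $u'\to u'$. By (B.2), it receives at most $2^r/\Delta-1$ arrows from other vectors. Hence

$$
\binom{n_\Delta}2\le n_\Delta\Big(\frac{2^r}\Delta-1\Big),
$$

and so $n_\Delta\le2^{r+1}/\Delta$. Since $|B_u|\le2^{r-1}$,

$$
|C|=\sum_{\Delta=1}^{2^{r-1}}n_\Delta\le2^{r+1}\{1+(r-1)\log2\}\le2^{r+1}r .
$$

By (2.2), $V/n^2\le8r2^{-r}=32r\alpha$. ∎

**Proof of Corollary 1.** Part (a) follows from Theorem 1 and (2.2).

For (b), the expected number of cliques of size $k$ is at most $n^kp^{k(k-1)/2}$. With probability tending to one, it follows that $\omega\le1+2/\gamma$ when $p=n^{-\gamma}$, and that $\omega\le(2+o(1))\log n/\log(1/p)$ when $p$ is fixed.

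For fixed $q\in(0,1)$, Bollobás (1988) shows that the random graph with edge probability $q$ has chromatic number

$$
(1+o(1))\,\frac{n\log\{1/(1-q)\}}{2\log n}
$$

with probability tending to one. Apply this to the complement of the network, with $q=1-p$. The network is then covered by $c=(1+o(1))\,n\log(1/p)/(2\log n)$ cliques. The bounds $n^2/c\le V\le n\omega$ in (2.2) now agree to first order.

In (c), the program (2.1) separates across groups, and a group of size $n_k$ contributes $n_k^2$. ∎

**Proof of Corollary 2.** A set of outcomes is a clique exactly when its indices differ by at most $h$. So $\omega=\ell$, and $\lceil n/\ell\rceil\le2n/\ell$ cliques cover $[n]$. By (2.2), $n\ell/2\le V\le n\ell$. Theorem 1 then gives the risk.

Each residue class modulo $h+1$ is acyclic in increasing order, so $\chi\le\ell$. Lemma B.3 and the trivial bound $Q(\alpha)\le n$ give the upper bound on $Q(\alpha)$.

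For $1/24<\alpha\le1/2$, the lower bound follows from Lemma B.2. Now let $\alpha\le1/24$, and put

$$
k=\lfloor n/\ell\rfloor,\qquad L=\min\{k,\lfloor\log_{24}(1/\alpha)\rfloor\},\qquad b=\lfloor k/L\rfloor\ge\frac k{2L}.
$$

Take $Lb$ disjoint blocks of $\ell$ consecutive indices. Set $g_s(z)=z^B$ if $s$ lies in block $B$, and $g_s=0$ otherwise. This is a strategy, and $F_g/\ell$ is a sum of $Lb$ independent random signs.

Split these signs into $L$ groups of size $b$. A group sum $S$ has $\mathbb ES^2=b$ and $\mathbb ES^4\le3b^2$. The Paley–Zygmund inequality and symmetry give $\mathbb P(S\ge\sqrt{b/2})\ge1/24$. With probability at least $24^{-L}\ge\alpha$, therefore,

$$
F_g\ge\ell L\sqrt{b/2}\ge\frac\ell2\sqrt{kL}.
$$

Finally, $k\ge n/(2\ell)$ and $L\asymp\min\{k,\log(1/\alpha)\}$, which gives the stated lower bound. ∎
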